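\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Xx}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{A short proof of the class group theorems for cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

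\begin{abstract}
Garcia Elsener, Lampe and Smertnig described the class group of a cluster algebra that is a Krull domain, together with the distribution of its prime divisors, and computed the rank of this group for acyclic seeds.
We give short proofs of both theorems in full generality.
The acyclic case rests on one observation: modulo an initial cluster variable $x_i$, the algebra is a polynomial ring in the mutated variable $x_i'$.
The Laurent phenomenon is the only result of cluster theory that we use without proof.
\end{abstract}

\maketitle

\section*{Introduction and summary of results}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} become Laurent polynomial rings once a cluster is inverted.
Any failure of unique factorization is therefore caused by the variables of that cluster.
This failure was first studied by Geiss--Leclerc--Schr\"oer \cite{GLS} and Lampe \cite{L}.
Garcia Elsener--Lampe--Smertnig \cite{GELS} then measured it by determining the divisor class group $\cC(A)$.
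We reprove their two main theorems.

Our conventions are those of \cite{GELS}.
The base ring $K$ is $\Z$ or a field of characteristic $0$, and frozen variables are inverted.
An exchangeable index is \emph{isolated} if its column in the exchange matrix vanishes.
Such indices are allowed only for $K=\Z$; over a field their variables are units and can be frozen without changing the algebra.

\begin{maintheo}[{\cite[Theorem A]{GELS}}]\label{thm:A}
Let $A$ be the cluster algebra of a seed with exchangeable variables $x_1,\dots,x_n$ and $m$ frozen variables.
Assume that $A$ is a Krull domain in which exactly $t$ prime ideals of height $1$ contain $x_1\cdots x_n$.
Then $\cC(A)\cong\Z^{t-n}$.
Provided that $n+m>0$, the height-$1$ prime ideals in any given class form a set of cardinality $|K|$.
\end{maintheo}

The second theorem needs some notation.
Two exchangeable indices are \emph{partners} if their exchange polynomials have a common prime factor.
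This is an equivalence relation, whose classes are the \emph{partner sets}.
Let $\sfd_i$ be the greatest common divisor of the entries in column $i$ of the exchange matrix.
If $V$ is a partner set of non-isolated indices, then the exact power of $2$ dividing $\sfd_i$ is the same for all $i\in V$; call it $2^{\sfe(V)}$.
(Both facts are proved in Proposition~\ref{prop:partners}.)
Put $\sfc(V,d)=|\{i\in V : d\mid \sfd_i\}|$, and let $\nu_K(k)$ count the irreducible factors over $K$ of the cyclotomic polynomial $\Phi_k$.

\begin{maintheo}[{\cite[Theorem 5.5]{GELS}}]\label{thm:B}
The class group of the cluster algebra of an acyclic seed is free abelian of rank $\sum_V r_V$, with $V$ running through the partner sets.
Here $r_V=2^{|V|}-1-|V|$ if $V$ consists of the isolated indices, and in all other cases
\[
 r_V=\Big(\sum_{d\ge 1\text{ odd}}\big(2^{\sfc(V,d)}-1\big)\,\nu_K\big(2^{\sfe(V)+1}d\big)\Big)-|V| .
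\]
\end{maintheo}

The case of $K=\Z$ without isolated indices is \cite[Theorem B]{GELS}.

The difficult step in \cite{GELS} is the computation of $t$ for an acyclic seed.
Their Lemma 4.5 is an induction on the number of primes dividing exchange polynomials.
It freezes variables, passes to the cluster algebra of a smaller seed, shows that a certain element is prime there, and finds generators for the ideals in question.
Pompili \cite{P} later treated upper cluster algebras of full rank, where distinct indices are never partners.
For all acyclic seeds, Pompili--Smertnig \cite{PS} simplified the difficult step within their theory of finite Laurent intersection rings.
As described in Sections 1 and 2 of their paper, on which our comparison is based, they reach cluster algebras through Muller's freezings, cluster covers and upper cluster algebras \cite{M,M2}.

We need neither the induction nor this machinery.
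In the presentation of an acyclic cluster algebra, the generator $x_i'$ occurs in a single relation, and there it is multiplied by $x_i$.
So $A/x_iA$ is a polynomial ring in $x_i'$, and no height-$1$ prime contains both $x_i$ and $x_i'$.
The initial variables in such a prime then tell us directly which cluster it avoids, and $t$ is read off from factorizations in Laurent polynomial rings.
The same observation shows in a few lines that $A$ is a Krull domain.

Several ingredients are borrowed.
Lemma~\ref{lem:muller} is Muller's.
Lam--Speyer \cite[Section 3]{LS2} sort the points of a complex acyclic cluster variety of full rank by the initial variables that vanish, and use that $x_i'$ is unconstrained where $x_i=0$.
Lemma~\ref{lem:key} is the ring-theoretic form of that remark, with no hypothesis on the rank.
A related result on the union of all cluster tori, proved by reduction to isolated seeds, is \cite[Proposition 7.6]{LS1}.
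We factor binomials by Ostrowski's change of variables \cite{O}, as does \cite{GELS}.
For Theorem~\ref{thm:A} we keep the two ideas of \cite{GELS}, a single mutation and an Eisenstein polynomial, and the gain is more modest.
A derivative replaces Ostrowski's theorem, and approximating in the Laurent ring removes the need to rewrite classes with coefficients of one sign.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:partners} factors the exchange polynomials.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:class}.
Section~\ref{sec:primes} computes $t$, and Section~\ref{sec:acyclic} deduces Theorem~\ref{thm:B}.
Section~\ref{sec:krull} proves the standard facts on acyclic seeds that \cite{GELS} takes from the literature; readers who accept them may skip it.

\section{Preliminaries}\label{sec:prelim}

We write $[1,n]=\{1,\dots,n\}$.
Prime elements are always counted up to associates.

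\subsection{Cluster algebras}

A \emph{seed} $\Sigma=(\x,\y,B)$ consists of exchangeable variables $\x=(x_1,\dots,x_n)$ and frozen variables $\y=(x_{n+1},\dots,x_{n+m})$, together algebraically independent over $K$, and an integer $(n+m)\times n$ matrix $B=(b_{ij})$ whose top square block is skew-symmetrizable.
In particular $b_{ij}$ and $-b_{ji}$ have the same sign for $i,j\in[1,n]$, and $b_{ii}=0$.
For $i,j\in[1,n]$ we draw an arrow $i\to j$ if $b_{ij}>0$.
The seed is \emph{acyclic} if these arrows form no oriented cycle.

For $i\in[1,n]$, the \emph{exchange polynomial} $f_i$ and the mutated variable $x_i'$ are
\[
 f_i=\prod_{b_{ji}>0}x_j^{b_{ji}}+\prod_{b_{ji}<0}x_j^{-b_{ji}},\qquad x_i'=f_i/x_i ,
\]
with $j$ ranging over $[1,n+m]$.
\emph{Mutation} at $i$ replaces $x_i$ by $x_i'$, negates row $i$ and column $i$ of $B$, and adds $\frac12(|b_{ki}|b_{il}+b_{ki}|b_{il}|)$ to every other entry $b_{kl}$.
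The $n+m$ variables of a seed reached by iterated mutation form a \emph{cluster}.
The \emph{cluster algebra} $A=A(\Sigma)$ is generated over $K[\y^{\pm1}]$ by all clusters.
The \emph{Laurent phenomenon} \cite[Theorem 3.1]{FZ} says that $A$ lies in the ring of Laurent polynomials over $K$ in any one cluster.

\begin{defi}[Independent sets]
A set $I\subseteq[1,n]$ is \emph{independent} if $b_{ij}=0$ for all $i,j\in I$.
In this case let
\[
 \x_I=\{x_i' : i\in I\}\cup\{x_j : j\in[1,n+m]\setminus I\},\qquad L_I=K[\x_I^{\pm1}].
\]
We abbreviate $L=L_\emptyset=K[\x^{\pm1},\y^{\pm1}]$.
\end{defi}

\begin{lemm}\label{lem:chart}
Let $I$ be independent.
Then $L_I$ is a Laurent polynomial ring, and it is the localization of $A$ at $\x_I$.
For $i\in I$, the elements $x_i$ and $f_i$ are associated in $L_I$.
The prime factors of these $f_i$ in $K[\x,\y]$ remain prime and pairwise non-associated in $L_I$.
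\end{lemm}

\begin{proof}
If $i\neq j$ and $b_{ij}=0$, mutation at $i$ changes neither column $j$ nor $f_j$.
Mutating once at each index of $I$ therefore gives the cluster $\x_I$, and the Laurent phenomenon yields the first claim.
The second follows from $x_ix_i'=f_i$.
Finally, the prime factors of $f_i$ involve only variables $x_j$ with $j\notin I$, which belong to $\x_I$, and no variable divides $f_i$.
\end{proof}

The following is standard; see \cite[Corollary 1.21]{BFZ} and \cite[Theorem 4.2]{M}.
A proof over $K$ is included in Section~\ref{sec:krull}.

\begin{theo}[Berenstein--Fomin--Zelevinsky, Muller]\label{thm:BFZ}
If $\Sigma$ is acyclic, then $A$ is a Krull domain, and as a $K[\y^{\pm1}]$-algebra it is presented by the generators $x_i,x_i'$ and the relations $x_ix_i'=f_i$, where $i\in[1,n]$.
\end{theo}

\subsection{Krull domains}

We use only basic facts, for which we refer to \cite{Fos}.
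Noetherian integrally closed domains are Krull domains.
Let $A$ be a Krull domain with quotient field $F$, and let $\Xx(A)$ be its set of height-$1$ primes.
Every $\fp\in\Xx(A)$ has a discrete valuation $\val_\fp\colon F^\times\to\Z$, and $z\in F^\times$ lies in $A$ exactly when all $\val_\fp(z)$ are nonnegative.
The sum $\dv(z)=\sum_\fp\val_\fp(z)\,\fp$ is finite, and $\cC(A)$ is the free abelian group on $\Xx(A)$ modulo all $\dv(z)$.

A localization $T^{-1}A$ is again a Krull domain.
Contraction identifies its height-$1$ primes with those of $A$ that avoid $T$, and preserves their valuations.
In a factorial domain, the height-$1$ primes are the ideals generated by prime elements, and the valuations are multiplicities.

Lastly, there is the \emph{approximation theorem} \cite[Theorem 5.8]{Fos}: some $a\in F^\times$ has any prescribed valuations at finitely many height-$1$ primes and nonnegative valuations at all others.

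\section{Exchange polynomials and partners}\label{sec:partners}

Since no variable divides $f_i$, we may factor it in $L$ instead of $K[\x,\y]$.
In $L$ it is associated to $1+x^{b}$, where $b$ is column $i$ of $B$ and $x^b=\prod_j x_j^{b_j}$.
Theorem~\ref{thm:A} needs only the first of the two results below.

\begin{lemm}\label{lem:squarefree}
Every $f_i$ is a squarefree non-unit of $L$.
\end{lemm}

\begin{proof}
If $b=0$, then $K=\Z$ and $f_i=2$.
Otherwise some $b_k\ne0$, and $1+x^b$ is a non-unit.
A repeated prime factor would divide $x_k\frac{\partial}{\partial x_k}(1+x^b)=b_kx^b$, and so be associated to a constant.
But the only constants dividing $1+x^b$ are units.
\end{proof}

For a prime element $p$ of $L$, put $P(p)=\{i\in[1,n] : p\mid f_i\}$.

\begin{prop}\label{prop:partners}\mbox{}
\begin{enumerate}
\item Partnership is an equivalence relation, and partner sets are independent.
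The isolated indices, if there are any, form the partner set $P(2)$.
\item For any other partner set $V$, the number $\sfe(V)$ is well defined.
The prime factors of $\prod_{i\in V}f_i$ fall into disjoint families indexed by the odd $d\ge1$ with $\sfc(V,d)>0$.
Family $d$ consists of $\nu_K(2^{\sfe(V)+1}d)$ primes $p$, each with $|P(p)|=\sfc(V,d)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider pairs $(u,g)$, where $u\in\Z^{n+m}$ is primitive with first nonzero entry positive, and $g\in K[T]$ is a monic irreducible factor of a cyclotomic polynomial.
As $u$ extends to a basis of $\Z^{n+m}$, the ring $L$ is a Laurent polynomial ring having $x^u$ as one of its variables.
Hence $g(x^u)$ is prime in $L$.
In the lexicographic order it has lowest exponent $0$ and highest term $x^{u\deg g}$.
So two such primes are associated only if they are equal, and then they come from the same pair.
None is associated to a constant.

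For non-isolated $i$, write column $i$ as $\pm\sfd_iu_i$ with $u_i$ as above, and let $2^{\sfe_i}$ be the exact power of $2$ dividing $\sfd_i$.
Then $f_i$ is associated to
\[
 1+(x^{u_i})^{\sfd_i}=\prod_{d\mid\sfd_i,\ d\text{ odd}}\Phi_{2^{\sfe_i+1}d}(x^{u_i}).
\]
Thus its prime factors are the $g(x^{u_i})$ with $g\mid\Phi_{2^{\sfe_i+1}d}$ for an odd divisor $d$ of $\sfd_i$.
Distinct cyclotomic polynomials are coprime, and $d=1$ always occurs.
Hence non-isolated indices $i$ and $j$ are partners exactly when $(u_i,\sfe_i)=(u_j,\sfe_j)$, whereas isolated indices have $f_i=2$.
This proves all claims except independence.
For that, note that partners $i,j$ have proportional columns, so $b_{ii}=0$ forces $b_{ij}=0$.
\end{proof}

\section{Class groups}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\fp_1,\dots,\fp_t$ be the height-$1$ primes containing $w=x_1\cdots x_n$, and let $\val=(\val_{\fp_1},\dots,\val_{\fp_t})$.
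Since $A[w^{-1}]=L$, the remaining height-$1$ primes are the ideals $qL\cap A$ with $q$ prime in $L$, and
\begin{equation}\label{eq:div}
 \dv(q)=(qL\cap A)+\sum_{j=1}^t\val_{\fp_j}(q)\,\fp_j .
\end{equation}

\emph{The group.}
By \eqref{eq:div}, the classes $[\fp_j]$ generate $\cC(A)$.
A divisor $\dv(z)$ involves only the $\fp_j$ exactly when $z\in L^\times$, and $L^\times$ is generated by $x_1,\dots,x_n$ and units of $A$.
Therefore
\[
 \cC(A)\cong\Z^t/\langle\val(x_1),\dots,\val(x_n)\rangle .
\]
Let $i\in[1,n]$ and choose a prime factor $p$ of $f_i$.
By Lemmas~\ref{lem:chart} and~\ref{lem:squarefree}, the valuation of the height-$1$ prime $pL_{\{i\}}\cap A$ is $1$ on $x_i$ and $0$ on every other $x_k$.
After renumbering, this prime is $\fp_i$.
Then $\val(x_1),\dots,\val(x_n)$ and the last $t-n$ standard vectors form a basis of $\Z^t$, so $\cC(A)\cong\Z^{t-n}$.

\emph{The primes in a class.}
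There are at most $|L|=|K|$ height-$1$ primes in total.
If $n=0<m$, then $A=L$ has a single class, and the prime elements $x_1-c$ with $c\in K\setminus\{0\}$ attain this bound.
Let $n\ge1$.
By \eqref{eq:div}, it suffices to find, for each $h\in\Z^t$, a family of $|K|$ non-associated primes $q\in L$ with $\val(q)=h$.

Write $L=D[x_1^{\pm1}]$ with $D=K[x_2^{\pm1},\dots,x_{n+m}^{\pm1}]$.
If $K=\Z$, let $\Pi$ be the set of prime numbers.
If $K$ is a field, then $x_2$ exists because $1$ is not isolated, and we let $\Pi=\{x_2-c : c\in K^\times\}$.
In both cases $\Pi$ consists of $|K|$ non-associated primes of $D$, which lie in $A$ and are pairwise comaximal there.
So each $\fp_j$ contains at most one of them.

Approximation gives a nonzero $a\in L$ with $\val(a)=h$.
Write $a=\sum_{k=l}^s a_kx_1^k$ with $a_k\in D$ and $a_l\ne0$, and fix an integer $N>\max\{0,s,h_1,\dots,h_t\}$.
Discard the finitely many $p\in\Pi$ that divide $a_l$ or lie in some $\fp_j$.
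For the others put
\[
 q_p=w^N+pa .
\]
Since $\val_{\fp_j}(w^N)\ge N>h_j=\val_{\fp_j}(pa)$, we have $\val(q_p)=h$.
The polynomial $x_1^{-l}q_p\in D[x_1]$ is Eisenstein at $p$, with unit leading coefficient and nonzero constant term.
Hence $q_p$ is prime in $L$.
The $q_p$ are distinct and have the same highest term $w^N$ with respect to $x_1$, so no two are associated.
\end{proof}

\section{Prime ideals in acyclic cluster algebras}\label{sec:primes}

From now on $\Sigma$ is acyclic.
For a prime ideal $\fp$ of $A$, let $I(\fp)=\{i\in[1,n] : x_i\in\fp\}$.

\begin{lemm}\label{lem:key}
For $i\in[1,n]$, the element $x_i'$ is not a zero-divisor on $A/x_iA$.
In particular, no height-$1$ prime contains both $x_i$ and $x_i'$.
\end{lemm}

\begin{proof}
Set $x_i=0$ in the presentation of Theorem~\ref{thm:BFZ}.
Then $x_i'$ no longer occurs in any relation, so $A/x_iA$ is a polynomial ring in $x_i'$ over some ring.
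A height-$1$ prime containing $x_i$ gives a minimal prime of $A/x_iA$, and minimal primes consist of zero-divisors.
\end{proof}

\begin{lemm}[{Muller \cite[Lemma 5.3]{M}}]\label{lem:muller}
For every prime ideal $\fp$, the set $I(\fp)$ is independent.
\end{lemm}

\begin{proof}
If not, let $k$ be the last vertex of a longest oriented path in $I(\fp)$.
Then $b_{jk}>0$ for some $j\in I(\fp)$, and $b_{jk}<0$ for no $j\in I(\fp)$.
As frozen variables are units, exactly one of the two monomials of $f_k$ lies in $\fp$.
This contradicts $f_k=x_kx_k'\in\fp$.
\end{proof}

\begin{theo}\label{thm:count}
For $\emptyset\ne I\subseteq[1,n]$, the height-$1$ primes $\fp$ with $I(\fp)=I$ are in bijection with the prime elements $p$ of $L$ such that $I\subseteq P(p)$.
Consequently
\begin{equation}\label{eq:count}
 t=\sum_{p\,\mid\, f_1\cdots f_n}\big(2^{|P(p)|}-1\big).
\end{equation}
\end{theo}

\begin{proof}
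If $I$ is not independent, both sets are empty by Lemma~\ref{lem:muller} and Proposition~\ref{prop:partners}(1).
Let $I$ be independent.
By Lemma~\ref{lem:key}, a height-$1$ prime $\fp$ satisfies $I(\fp)=I$ if and only if it avoids $\x_I$ and contains $x_i$ for all $i\in I$.
By Lemma~\ref{lem:chart}, such ideals correspond to the prime elements of $L_I$ that divide $x_i$ for all $i\in I$, and these are the common prime factors of the $f_i$ with $i\in I$.
Counting the pairs $(p,I)$ with $\emptyset\ne I\subseteq P(p)$ gives \eqref{eq:count}.
\end{proof}

\section{Class groups of acyclic cluster algebras}\label{sec:acyclic}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorems~\ref{thm:BFZ} and~\ref{thm:A}, the class group is free abelian of rank $t-n=t-\sum_V|V|$.
Each set $P(p)$ in \eqref{eq:count} lies in exactly one partner set $V$, and we group the terms accordingly.
The set $V$ of isolated indices contributes the single term $2^{|V|}-1$, coming from $p=2$.
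By Proposition~\ref{prop:partners}(2), any other $V$ contributes
\[
 \sum_{d\ge1\text{ odd}}\big(2^{\sfc(V,d)}-1\big)\,\nu_K\big(2^{\sfe(V)+1}d\big).
\]
Subtracting $|V|$ from each contribution gives $r_V$.
\end{proof}

\begin{exam}
In type $D_4$ without frozen variables, with arrows from $1,2,3$ to $4$, we have $f_1=f_2=f_3=1+x_4$ and $f_4=1+x_1x_2x_3$.
Hence $t=(2^3-1)+(2^1-1)=8$ and $\cC(A)\cong\Z^4$.
\end{exam}

\begin{rema}
Our $\nu_K$ is that of \cite[Definition 5.4]{GELS}.
The display following that definition asserts that $\nu_K(k)$ is always $1$ or $\varphi(k)$.
This fails for some fields: over $\Q(\sqrt{-1})$, the polynomial $\Phi_8$ has two irreducible factors.
Theorem~\ref{thm:B} depends only on the definition and is unaffected.
\end{rema}

\section{Acyclic cluster algebras are Krull domains}\label{sec:krull}

For completeness we derive Theorem~\ref{thm:BFZ} from the Laurent phenomenon.
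The first step is the leading-term argument of \cite{BFZ}.
The second uses Lemma~\ref{lem:key} in place of the cluster covers of \cite{M,M2}.

\begin{proof}[Proof of Theorem~\ref{thm:BFZ}]
Let $R=K[\y^{\pm1}]$, and let $S\subseteq A$ be the $R$-algebra generated by the $x_i$ and $x_i'$ with $i\in[1,n]$.

\emph{The algebra $S$ has the stated presentation.}
Replacing $x_ix_i'$ by $f_i$ lowers the degree of a monomial in the primed generators.
The relations thus reduce every polynomial in the generators to an $R$-linear combination of the monomials $\prod_i x_i^{a_i}(x_i')^{c_i}$ with $a_ic_i=0$ for all $i$.
We must show that these are linearly independent in $L=R[\x^{\pm1}]$.

Number $[1,n]$ so that $i\to j$ implies $i<j$, and order exponents in $\Z^n$ lexicographically.
The exponent of the second monomial of $f_i$ vanishes in positions $1,\dots,i$, hence so does the lowest exponent of $f_i$.
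The lowest exponent of $x_i'$ therefore begins with $i-1$ zeros, followed by $-1$.
So entry $i$ of the lowest exponent of $\prod_k x_k^{a_k}(x_k')^{c_k}$ is $a_i-c_i$ plus a function of $c_1,\dots,c_{i-1}$.
This exponent determines $(a_1,c_1),(a_2,c_2),\dots$ in turn, and linear independence follows.
In particular, the proofs of Lemmas~\ref{lem:key} and~\ref{lem:muller} apply to $S$.

\emph{We have $S=A$, and this ring is a Krull domain.}
Let $U$ be the intersection of the $L_I$ over all independent $I$.
Then $S\subseteq A\subseteq U$ by Lemma~\ref{lem:chart}.
As $S$ is noetherian and $U$ is integrally closed, it suffices to show $S=U$.

Otherwise the $S$-module $U/S$ has an associated prime $\fp=\{s\in S : sz\in S\}$, where $z\in U\setminus S$.
If $\fp$ contained both $x_i$ and $x_i'$, then $x_i'(x_iz)=x_i(x_i'z)\in x_iS$.
Lemma~\ref{lem:key} would give $x_iz\in x_iS$, that is, $z\in S$.
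So $\fp$ contains no such pair.
Since $I=I(\fp)$ is independent by Lemma~\ref{lem:muller}, the cluster $\x_I$ is defined, and $\fp$ avoids it.
But $z\in L_I$, so some monomial in $\x_I$ multiplies $z$ into $S$ and hence lies in $\fp$.
This contradicts the primality of $\fp$.
\end{proof}

\end{document}
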